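\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Pc}{\mathcal P}

\title{A Simpler Disproof of Beurling's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N80; Secondary 11N05, 11M26}
\keywords{Beurling generalized primes, primes in short intervals,
integer points close to a curve}

\begin{document}
\begin{abstract}
According to a conjecture of Beurling, the ordinary primes form the only
generalized prime system with $N(x)=x+o(\log x)$. Pavlenkov recently refuted
this by constructing a system with $N(x)=x+O((\log x)^\beta)$, where
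$\beta=\log2/\log(201/100)$. His proof depends on recent bounds for the additive
energy of the zeros of the zeta function and on a numerical verification. We
give a short proof of the same theorem that needs neither. Its ingredients are
a mean-square estimate, derived from the classical Ingham--Huxley density
theorem, and an elementary count of integer points close to a curve.
\end{abstract}
\maketitle

\section{Introduction}

A Beurling generalized prime system is an unbounded sequence $\Pc$ of real
numbers $1<q_1<q_2<\cdots$. Its generalized integers are the finite formal
products of its elements, with repeated factors allowed. We write $N_{\Pc}(x)$
for the number of such products of value at most $x$, and $\pi_{\Pc}(x)$ for the
number of $q_j\leq x$. For the system $\Pp$ of ordinary primes these functions
are $\lfloor x\rfloor$ and $\pi(x)$.

Erd\H{o}s \cite[p.~103]{Erdos} attributes the following statement to Beurling.

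\begin{conjecture}[Beurling]
The only system with $N_{\Pc}(x)=x+o(\log x)$ as $x\to\infty$ is $\Pc=\Pp$.
\end{conjecture}

Olofsson \cite[Theorem~1.3]{Olofsson} found systems $\Pc\ne\Pp$ whose error term
is at most an arbitrarily small constant multiple of $\log x$. Pavlenkov
disproved the conjecture, first under a hypothesis on prime gaps \cite{Pav1} and
then unconditionally \cite[Theorem~1.1]{Pav2}. Our purpose is to give a simpler
proof of the unconditional result.

\begin{theorem}[Pavlenkov]\label{thm:main}
Let $\beta=\log2/\log(201/100)<1$. There are ordinary primes $5<r_1<r_2<\cdots$
for which the system
\begin{equation}\label{eq:system}
  \Pc^*=\big(\Pp\setminus\{2,3,5,r_1,r_2,\ldots\}\big)
  \cup\{\sqrt{r_1},\sqrt{r_2},\ldots\}
\end{equation}
has the counting function
\begin{equation}\label{eq:main}
  N_{\Pc^*}(x)=x+O\big((\log x)^\beta\big),\qquad x\to\infty.
\end{equation}
In addition, no two formal products of elements of $\Pc^*$ have the same value,
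and
\begin{equation}\label{eq:diff}
  \liminf_{x\to\infty}(\pi_{\Pc^*}(x)-\pi(x))=-3,\qquad
  \limsup_{x\to\infty}(\pi_{\Pc^*}(x)-\pi(x))=-2.
\end{equation}
\end{theorem}

As in \cite{Pav1,Pav2}, the task is to write $\log(15/4)$ as $\sum_jf(r_j)$,
where $f(t)=\log(1+t^{-1/2})$ and $r_{j+1}$ is about $r_j^{2.01}$. Suppose that
the amount still to be represented is $f(t)$, with $t$ of size $X$. Subtracting
$f(p)$ for a prime $p$ with $p-t\asymp X^{0.495}$ leaves an amount $f(u)$, with
$u$ of size $Y=X^{2.01}$. We call $u$ a successor of $t$. To continue, one needs
a successor near which there are again many primes.

In \cite{Pav2} this is achieved by showing that the successors of $t$ outnumber
the intervals of length $Y^{0.495}$ that contain few primes. Matom\"aki
\cite{Matomaki} had used a selection of this kind for prime-representing
functions. One point has only about $Y^{0.246}$ successors, so a strong bound
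for the exceptional intervals is required. In \cite{Pav2} it comes from the
fourth-moment estimate of Gafni and Tao \cite{GT}, together with eight
additive-energy bounds for zeta zeros, evaluated at sixty grid points.
J\"arviniemi \cite[Theorem~3.2]{Jarviniemi} has a stronger bound of this type,
which rests on Harman's sieve and a long computer calculation.

We keep $X^{1/5}$ candidates for $t$ instead of one. An elementary argument
(Lemma~\ref{lem:overlap}) shows that their sets of successors hardly overlap, so
that together they have more than $Y^{0.3457}$ well-separated successors. The
bound $O(Y^{0.345})$ for the number of exceptional intervals is then enough, and
this follows from a second moment and the Ingham--Huxley theorem. The same bound
starts the induction, so we also dispense with the separate initial step of
\cite{Pav2}, which uses primes in intervals of length $X^{3/5}$.

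Section~2 recalls, with proof, Pavlenkov's reduction of the theorem to the
choice of $(r_j)$. Section~3 contains the bound for exceptional intervals. The
sequence is constructed in Section~4.

\section{The system of square roots}

The argument of this section is taken from \cite[Section~2]{Pav1} and
\cite[Section~2]{Pav2}. From now on $\lambda=201/100$.

\begin{proposition}\label{prop:count}
Suppose that the ordinary primes $5<r_1<r_2<\cdots$ satisfy
\begin{equation}\label{eq:conditions}
  \prod_{j=1}^\infty(1+r_j^{-1/2})=\frac{15}{4},\qquad
  \log r_j\sim\kappa\lambda^j\quad(j\to\infty)
\end{equation}
for some $\kappa>0$. Then the system \eqref{eq:system} has all the properties
stated in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
The square of a formal product is an ordinary integer whose prime factorization
determines all the formal exponents. Hence the values of the formal products are
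distinct. They are the numbers $m\sqrt d$, each occurring once, where $m$ is a
positive integer coprime to $30$ and $d$ is a product of distinct $r_j$.

As $\lambda>2$, we have $r_{j+1}>r_j^2$ for large $j$. Let $x$ be large and
define $k$ by $\sqrt{r_k}\leq x<\sqrt{r_{k+1}}$. For every $y\geq0$ there are
$4y/15+O(1)$ positive integers $m\leq y$ coprime to $30$. Therefore
\[
  N_{\Pc^*}(x)=\sum_{d\mid r_1\cdots r_k}\Big(\frac{4x}{15\sqrt d}+O(1)\Big)
  =x\prod_{j>k}(1+r_j^{-1/2})^{-1}+O(2^k).
\]
The last product is $1+O(r_{k+1}^{-1/2})=1+O(1/x)$, and
$2^k=(\lambda^k)^\beta\ll(\log r_k)^\beta\ll(\log x)^\beta$. This gives
\eqref{eq:main}.

For $x\geq5$ we have
$\pi_{\Pc^*}(x)-\pi(x)=-3+\#\{j:x<r_j\leq x^2\}$. The last term is at most $1$
for large $x$. For large $k$ it equals $1$ at $x=\sqrt{r_k}$ and $0$ at $x=r_k$,
which gives \eqref{eq:diff}.
\end{proof}

\section{An estimate for intervals with few primes}

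In this section and the next, $X$ is sufficiently large, implied constants are
absolute, and
\[
  H=X^{0.495},\qquad L=\log X.
\]
Let $\rho$ run over the nontrivial zeros of the Riemann zeta function, with
multiplicity, and write $\gamma=\Im\rho$. Let $N(\sigma,T)$ count those with
$\Re\rho\geq\sigma$ and $|\gamma|\leq T$. We use four classical facts, valid for
large $T$; see \cite[Chapters~15 and~17]{Davenport} for the first two and
\cite[Theorems~6.1 and~11.1]{Ivic} for the others.
\begin{enumerate}
\item[(a)] Each unit subinterval of $[-T,T]$ contains $O(\log T)$ ordinates
$\gamma$.
\item[(b)] (Explicit formula.) For $y\geq T$,
\[
  \psi(y):=\sum_{n\leq y}\Lambda(n)
  =y-\sum_{|\gamma|\leq T}\frac{y^\rho}{\rho}+O\Big(\frac{y(\log y)^2}{T}\Big).
\]
\item[(c)] (Vinogradov--Korobov.) If $|\gamma|\leq T$, then
$\Re\rho\leq1-(\log T)^{-3/4}$.
\item[(d)] (Ingham--Huxley.) Uniformly for $2/3\leq\sigma\leq1$,
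\[
  N(\sigma,T)\ll T^{3(1-\sigma)/(3\sigma-1)}(\log T)^{O(1)}.
\]
\end{enumerate}
For $\sigma\geq3/4$, (d) is Huxley's estimate. For $\sigma\leq3/4$ it follows
from Ingham's, which has the smaller exponent $3(1-\sigma)/(2-\sigma)$.

The next lemma is proved by the standard second-moment method; compare
\cite{BP} and \cite[Theorem~1.2 and Section~2]{GT}.

\begin{lemma}\label{lem:exception}
Consider a family of pairwise disjoint subintervals of $[X,3X]$, each of length
at least $H/2$ and each containing fewer than $H/L^2$ primes. Then the family
has $O(X^{0.345})$ members.
\end{lemma}

\begin{proof}
Put $\theta=H/(12X)$ and $T=X^{0.505}L^3$. By (b), uniformly for
$X\leq y\leq3X$,
\begin{equation}\label{eq:explicit}
  \frac{\psi(y+\theta y)-\psi(y)}{\theta y}
  =1-\sum_{|\gamma|\leq T}c_\rho y^{\rho-1}+o(1),
\end{equation}
where $c_\rho=\theta^{-1}\int_1^{1+\theta}v^{\rho-1}\,dv$, so that
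$|c_\rho|\leq1$. We estimate sums over zeros by dividing the range of $\Re\rho$
into intervals of length $1/L$.

For $\sigma\geq0.84$ we have $1.515/(3\sigma-1)<0.997$. By (c) and (d), the
zeros with $\Re\rho>0.84$ therefore contribute to \eqref{eq:explicit}
\[
  \ll L\sup_{0.84\leq\sigma\leq1-L^{-3/4}}X^{\sigma-1}N(\sigma,T)
  \ll L^{O(1)}\exp(-0.003L^{1/4})=o(1).
\]
Let $Z(y)$ be the sum of $c_\rho y^{\rho-1}$ over the remaining zeros. Expanding
the square, and then using (a) and
$X^{\Re\rho+\Re\rho'}\leq X^{2\Re\rho}+X^{2\Re\rho'}$, we find that
\[
  \int_X^{3X}|Z(y)|^2\,dy
  \ll\sum_{\rho,\rho'}\frac{X^{\Re\rho+\Re\rho'-1}}{1+|\gamma-\gamma'|}
  \ll L^3\sup_{0\leq\sigma\leq0.84}X^{2\sigma-1}N(\sigma,T).
\]
Apart from powers of $L$, the exponent of $X$ on the right is at most
$1/3+0.505=0.8383\ldots$ for $\sigma\leq2/3$, by (a). For
$2/3\leq\sigma\leq0.84$, (d) bounds it by
\[
  2\sigma-1+\frac{1.515(1-\sigma)}{3\sigma-1}.
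\]
This function is convex, and its values at the endpoints are $0.8383\ldots$ and
$0.8394\ldots$. Hence the integral is $O(X^{0.84})$.

Now let $I$ be a member of the family with left endpoint $z$, and let
$z<y<z+H/4$. Then $(y,y+\theta y]\subset I$, so the primes contribute $O(H/L)$
to $\psi(y+\theta y)-\psi(y)$. Since $\theta y<\sqrt X$, the interval
$(y,y+\theta y]$ contains at most one $m$th power for each $m\geq2$, and the
higher prime powers contribute $O(L^2)$. Thus \eqref{eq:explicit} gives
$Z(y)=1+o(1)$. Each member therefore contributes $\gg H$ to the integral, and
there are $O(X^{0.84}/H)=O(X^{0.345})$ members.
\end{proof}

\section{Construction of the sparse sequence}

Put $Y=X^\lambda$, so that $H=X^{3/2}Y^{-1/2}$. For $t>0$ let
\[
  f(t)=\log(1+t^{-1/2}),\qquad g(t)=-1/f'(t)=2t^{3/2}+2t.
\]
The function $f$ is decreasing, $f(t)\sim t^{-1/2}$ as $t\to\infty$, and
\begin{equation}\label{eq:mvt}
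  |f(s)-f(s')|\asymp X^{-3/2}|s-s'|,\qquad s,s'\in[X,3X].
\end{equation}
We shall also use \eqref{eq:mvt} with $Y$ in place of $X$.

A \emph{successor} of $t\in[X,2X]$ is a number $u\in[Y,2Y]$ such that
\[
  f(t)=f(p)+f(u)
\]
for some ordinary prime $p$. The successors of $t$ correspond bijectively to the
primes in the interval
\[
  J_t=\{s:f(2Y)\leq f(t)-f(s)\leq f(Y)\}.
\]
Since $f(t)-f(s)\sim(s-t)/(2t^{3/2})$ for $t<s\leq t+6H$, the endpoints of $J_t$
are $t+(\sqrt2+o(1))(t/X)^{3/2}H$ and $t+(2+o(1))(t/X)^{3/2}H$. In particular,
\begin{equation}\label{eq:J}
  J_t\subset[t,t+6H]\subset[X,3X],\qquad |J_t|\geq H/2.
\end{equation}

We call $t$ \emph{$X$-good} if it has at least $H/L^2$ successors, and
\emph{$X$-bad} otherwise. A set is \emph{$\eta$-separated} if any two of its
points are at distance at least $\eta$. Since $6H<\sqrt X$,
Lemma~\ref{lem:exception} and \eqref{eq:J} show that, for every
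$\sqrt X$-separated set $E\subset[X,2X]$,
\begin{equation}\label{eq:bad}
  \#\{t\in E:t\text{ is $X$-bad}\}\ll X^{0.345}.
\end{equation}

We first show that the successors of two distant points are rarely close. This
is a question about integer points near a curve, a subject treated in general in
\cite{Huxley}. Our curve is so flat that it suffices to count differences, as
one does for Sidon sets.

\begin{lemma}\label{lem:overlap}
Let $t,t'\in[X,2X]$ and $D=|t-t'|\geq X^{3/4}$. Then $O(X^{3/4}D^{-1/2})$
successors of $t$ lie within $\sqrt Y$ of a successor of $t'$.
\end{lemma}

\begin{proof}
Define $\phi\colon J_t\to J_{t'}$ by $f(t')-f(\phi(s))=f(t)-f(s)$. Then
\[
  \phi'(s)=\frac{g(\phi(s))}{g(s)},\qquad
  \phi''(s)=\frac{3g(\phi(s))}{g(s)^2}\big(\sqrt{\phi(s)}-\sqrt s\big).
\]
By \eqref{eq:J}, $\phi(s)-s=t'-t+O(H)$. Hence $\phi''$ has constant sign and
$|\phi''|\asymp D/X^2$.

Let $S$ be the set of primes in $J_t$ corresponding to the successors in
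question. If $p\in S$ corresponds to $u$, then some prime $p'\in J_{t'}$
corresponds to a successor $u'$ of $t'$ with $|u-u'|\leq\sqrt Y$. By
\eqref{eq:mvt},
\begin{equation}\label{eq:near}
\begin{split}
  |\phi(p)-p'|&\ll X^{3/2}|f(\phi(p))-f(p')|\\
  &=X^{3/2}|f(u)-f(u')|\ll X^{3/2}Y^{-1}=X^{-0.51}.
\end{split}
\end{equation}

Fix an integer $h$ with $1\leq h\leq6H$, and put $\Delta(s)=\phi(s+h)-\phi(s)$
on the interval where $s,s+h\in J_t$. We have $|\Delta'|\asymp hD/X^2$, so
$\Delta$ varies by only $O(H^2/X)=o(1)$ on this interval. If $p$ and $p+h$ both
belong to $S$, then $\Delta(p)$ is within $O(X^{-0.51})$ of an integer by
\eqref{eq:near}, and this integer must be the same for all such $p$. By the lower
bound for $|\Delta'|$, these $p$ lie in an interval of length
$O(X^{1.49}/(hD))$. Summing over $h$ and using $D\leq X$, we obtain
\[
  \binom{\#S}{2}\ll\sum_{h\leq6H}\Big(1+\frac{X^{1.49}}{hD}\Big)
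  \ll H+\frac{X^{1.49}L}{D}\ll\frac{X^{3/2}}{D}.\qedhere
\]
\end{proof}

An \emph{$X$-family} is an $X^{3/4}$-separated set of exactly
$\lceil X^{1/5}\rceil$ points of $[X,2X]$, all of them $X$-good.

\begin{lemma}\label{lem:selection}
Every $X$-family contains a point whose successors include a $Y$-family.
\end{lemma}

\begin{proof}
Let $F$ be an $X$-family. If $u\ne u'$ are successors of the same point,
corresponding to primes $p\ne p'$, then
$|f(u)-f(u')|=|f(p)-f(p')|\gg X^{-3/2}$, and so
$|u-u'|\gg(Y/X)^{3/2}=X^{1.515}$. As $Y^{3/4}=X^{1.5075}$, the successors of any
one point are $Y^{3/4}$-separated.

For each $t\in F$, discard those successors of $t$ that lie within $\sqrt Y$ of
a successor of another point of $F$. The $j$th point of $F$ on either side of
$t$ is at distance at least $jX^{3/4}$ from $t$. By Lemma~\ref{lem:overlap}, the
number of successors that $t$ loses is
\[
  \ll\sum_{j\leq\#F}X^{3/4}(jX^{3/4})^{-1/2}\ll X^{3/8+1/10}=X^{0.475}.
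\]
The remaining successors of all the points of $F$ are distinct and form a
$\sqrt Y$-separated set. By \eqref{eq:bad} with $Y$ in place of $X$, only
$O(Y^{0.345})$ of them are $Y$-bad. Hence for some $t\in F$ the number of
remaining $Y$-bad successors is
\[
  \ll Y^{0.345}X^{-1/5}=X^{0.49345}.
\]
This $t$ began with at least $X^{0.495}/L^2$ successors, so at least
$X^{0.495}/(2L^2)$ of them are $Y$-good. This number exceeds
$\lceil Y^{1/5}\rceil=\lceil X^{0.402}\rceil$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $C=\log(15/4)$. Fix a sufficiently large $X_0$, so that in particular
$f(X_0)<C$, and let $X_k=X_0^{\lambda^k}$. Let $Q$ be the set of primes greater
than $5$ that lie in none of the intervals $[X_k,3X_k]$, $k\geq0$. It contains
the $\gg X_k/\log X_k$ primes in $(3X_k,6X_k]$ for every $k$, so
$\sum_{p\in Q}f(p)$ diverges. The terms of this series tend to zero, and hence
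its finite subsums are dense in $(0,\infty)$. Thus the points $t$ for which
\begin{equation}\label{eq:start}
  C=f(t)+\sum_{p\in Q_t}f(p)\quad\text{for some finite }Q_t\subset Q
\end{equation}
are dense in $[X_0,2X_0]$. Choose a $\sqrt{X_0}$-separated set of
$\gg\sqrt{X_0}$ such points. Remove the $X_0$-bad ones, and keep every
$\lceil X_0^{1/4}\rceil$th of the others in increasing order. By \eqref{eq:bad}
this leaves $\gg X_0^{1/4}$ points, and they are $X_0^{3/4}$-separated. So there
is an $X_0$-family $F_0$ all of whose points satisfy \eqref{eq:start}.

Given an $X_k$-family $F_k$, Lemma~\ref{lem:selection} provides a point
$t_k\in F_k$ and an $X_{k+1}$-family $F_{k+1}$ of successors of $t_k$. By
induction we obtain points $t_k\in[X_k,2X_k]$ and primes $p_k\in[X_k,3X_k]$ with
\[
  f(t_k)=f(p_k)+f(t_{k+1}),\qquad k\geq0.
\]
Since $f(t_k)\to0$, these identities and \eqref{eq:start} give
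\[
  C=\sum_{p\in Q_{t_0}}f(p)+\sum_{k=0}^\infty f(p_k).
\]
The primes occurring here are distinct and greater than $5$. Let
$r_1<r_2<\cdots$ be their enumeration, and let $m=\#Q_{t_0}$. For large $j$ we
have $r_j=p_{j-m-1}$, so $\log r_j=\lambda^{j-m-1}\log X_0+O(1)$. Both
conditions in \eqref{eq:conditions} are therefore satisfied, and
Proposition~\ref{prop:count} completes the proof.
\end{proof}

\end{document}
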